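\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\vac}{{\bf 1}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\pf}{\noindent{\bf Proof: \,}}
\newcommand{\qed}{\mbox{ $\square$}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\begin{document}

\begin{center}
{\Large\bf A direct proof of finite generation\\[3pt]
for rational vertex operator algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Dong and Zhang showed that a vertex operator algebra is finitely generated
if its Virasoro element is algebraic in Zhu's algebra, if that algebra is
finite dimensional, or if the vertex operator algebra is rational. All three
statements are proved here from the definitions. No theorem on Zhu's algebra
is assumed, and no module is induced from it.
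\end{abstract}

Rationality is a condition on the modules of a vertex operator algebra $V$,
yet it forces $V$ itself to be finitely generated. Dong and Zhang \cite{DZ}
proved this, and they reached the same conclusion whenever the class
$[\omega]$ of the Virasoro element is algebraic in Zhu's algebra $A(V)$.
In this paper we obtain their whole theorem from the Jacobi identity and
linear algebra.

Earlier results on generators start from a cofiniteness condition. For $V$
with $V_0=\C\vac$ and no negative weights, finite generating sets were
obtained from $C_1$-cofiniteness in \cite{L}, \cite{KL} and from
$C_2$-cofiniteness in \cite{GN}. These results do not settle the rational
case, since rationality is only conjectured to imply $C_2$-cofiniteness
(see \cite{SY} for recent progress).

The argument of \cite{DZ} takes a suitable finitely generated subalgebra $U$
and lets $A(U)$ act on the lowest weight space of $V/U$. It is short, but it
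rests on three results of \cite{Z} and \cite{DLM}: Zhu's product induces an
associative algebra structure, this algebra acts on the top level of a module,
and it is finite dimensional in the rational case. The third result carries
most of the weight. Its proof builds an admissible $V$-module out of an
arbitrary $A(V)$-module. One induces from the Lie algebra of modes, divides by
associativity relations, proves the Jacobi identity for the quotient, and
shows that the top level has survived \cite[Sections 4--8]{DLM}.

We replace this construction by a module that can be written down at once.
Its elements are sequences of vectors of $V$ of growing weight, each term
taken modulo a subalgebra generated in lower weights. The vertex operators act
term by term, so the Jacobi identity is inherited from $V$. If this module
is zero then $V$ is finitely generated. It never has an irreducible submodule,
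so it is zero when $V$ is rational. When $[\omega]$ is algebraic no module is
needed, and an induction on the weight inside $V$ is enough.

That induction is the lowest weight argument of \cite{DZ}, shortened by
carrying out Zhu's computation of zero modes \cite{Z} in $V$ itself. The module
of sequences is a graded form of the reduced product of model theory
\cite{FMS}. The dimension count applied to it is Dixmier's proof of Schur's
lemma \cite{Di}, which is familiar in this subject (see \cite{DY}). What is
new, to our knowledge, is the module and the direct passage it gives from
rationality to finite generation.

\bigskip

We begin with the definitions. Let $V=\bigoplus_{t\in\Z}V_t$ be a vertex
operator algebra over $\C$ \cite{B}, \cite{FLM}, with vacuum $\vac$, Virasoro
element $\omega$ and vertex operators $Y(u,z)=\sum_{m\in\Z}u_mz^{-m-1}$. Each
$V_t$ is finite dimensional, $V_t=0$ for $t\ll0$, and $L(0)=\omega_1$ acts on
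$V_t$ as $t$. We allow negative weights and put no condition on $V_0$. A
{\em subalgebra} is a subspace that contains $\vac$ and is closed under all
products $u_mv$. A subalgebra generated by homogeneous vectors is graded.

An {\em admissible module} is a graded space $M=\bigoplus_{k\in\Z}M(k)$, with
$M(k)=0$ for $k<0$, together with operators $u_m$ $(m\in\Z)$ depending
linearly on $u\in V$. One requires that $\vac_m=\delta_{m,-1}$, that
$u_mM(k)\subset M(k+\wt u-m-1)$ for homogeneous $u$, and that the Jacobi
identity holds. In components this identity reads
\begin{multline}\label{jac}
\sum_{j\ge0}\binom mj(u_{r+j}v)_{m+n-j}\\
=\sum_{j\ge0}(-1)^j\binom rj
\bigl(u_{m+r-j}v_{n+j}-(-1)^rv_{n+r-j}u_{m+j}\bigr)
\end{multline}
for $u,v\in V$ and $m,n,r\in\Z$. It also holds on $V$, where it is one of the
axioms. A nonzero admissible module is {\em irreducible} if it has no nonzero
proper graded submodule. As in \cite{DLM}, $V$ is {\em rational} if each
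admissible module is a direct sum of irreducible ones.

For homogeneous $u$, Zhu's two products \cite{Z} are
$$u*v=\sum_{j\ge0}\binom{\wt u}{j}u_{j-1}v,\qquad
u\circ v=\sum_{j\ge0}\binom{\wt u}{j}u_{j-2}v.$$
The vectors $u\circ v$ span a subspace $O(V)$, and $A(V)$ is $V/O(V)$ with the
product $*$. Put $\omega^0=\vac$ and $\omega^{s+1}=\omega*\omega^s$, and write
$f(\omega)=\sum_sc_s\omega^s$ for a polynomial $f(x)=\sum_sc_sx^s$. To say that
$[\omega]=\omega+O(V)$ is {\em algebraic} is to say that $f(\omega)\in O(V)$
for some nonzero $f\in\C[x]$.

Finally, let $o$ be the linear map with $o(u)=u_{\wt u-1}$ for homogeneous
$u$. Each $o(u)$ preserves weights, $o(\vac)=1$ and $o(\omega)=L(0)$.

\begin{lem}\label{modes}
For $u\in V_p$ and $v\in V_q$ we have, as operators on $V$,
\begin{align*}
o(u*v)&=o(u)o(v)+\sum_{j\ge0}\bigl(u_{p-2-j}v_{q+j}+v_{q-2-j}u_{p+j}\bigr),\\
o(u\circ v)&=\sum_{j\ge0}(j+1)\bigl(u_{p-2-j}v_{q+j}-v_{q-2-j}u_{p+j}\bigr).
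\end{align*}
\end{lem}

\pf These are the cases $(m,n,r)=(p,q-1,-1)$ and $(p,q,-2)$ of (\ref{jac}),
since $u_{r+j}v$ has weight $p+q-r-j-1$. \qed

\bigskip

We can now prove the theorem of Dong and Zhang.

\begin{thm}\label{main}
A vertex operator algebra $V$ is finitely generated under any one of the
following hypotheses:

(a) $[\omega]$ is algebraic in $A(V)$;

(b) $A(V)$ is finite dimensional;

(c) $V$ is rational.
\end{thm}

\pf (a) Write $f(\omega)=\sum_iu^i\circ v^i$, a finite sum with $f\ne0$ and
with $u^i,v^i$ homogeneous. Let $U$ be the subalgebra generated by $\omega$,
the $u^i$ and $v^i$, and the finitely many $V_t$ with $f(t)=0$. We show that
$V_t\subset U$ by induction on $t$, the case $t\ll0$ being trivial.

Let $w\in V_t$, and apply Lemma \ref{modes} to $w$ with $u,v\in U$. The vectors
$u_{p+j}w$ and $v_{q+j}w$ have weight less than $t$, so both sums over $j$ lie
in $U$. Hence
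$$o(\omega*v)w\equiv t\,o(v)w,\qquad o(u^i\circ v^i)w\equiv0\pmod U,$$
where the first congruence extends by linearity to all $v\in U$. It gives
$o(\omega^s)w\equiv t^sw$ for all $s$, and therefore
$$f(t)w\equiv o(f(\omega))w=\sum_io(u^i\circ v^i)w\equiv0\pmod U.$$
So $w\in U$ if $f(t)\neq0$. If $f(t)=0$ then $w\in U$ by the choice of $U$.

\medskip

(b) The vectors $\omega^s$ are linearly dependent modulo $O(V)$, so (a)
applies.

\medskip

(c) For $t\ge1$ let $U^t$ be the subalgebra generated by the finite
dimensional space $\bigoplus_{s<t}V_s$. Set $M=\bigoplus_{k\in\Z}M(k)$, where
$$M(k)=\frac{\{\text{sequences }(w^t)_{t\ge1}\text{ with }w^t\in V_{t+k}\}}
{\{\text{those with }w^t\in U^t\text{ for all large }t\}}.$$
Note that $M(k)=0$ for $k<0$. Any given $u\in V$ lies in $U^t$ for all large
$t$, so for homogeneous $u$ the rule $u_m(w^t)=(u_mw^t)$ gives well defined maps
$M(k)\to M(k+\wt u-m-1)$. We extend it linearly in $u$.

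This makes $M$ an admissible module. Only (\ref{jac}) needs a check, because
its sums are infinite. Fix $k,m,n,r$ and homogeneous $u,v$. Choose $J$ such
that, for $j\ge J$, we have $u_{r+j}v=0$ and both $u_{m+j}$ and $v_{n+j}$ lower
weights by more than $k$. The terms of (\ref{jac}) with $j\ge J$ then vanish on
$M(k)$, and they send $V_{t+k}$ into $U^t$ as soon as $u,v\in U^t$. So
(\ref{jac}), summed over $j<J$ only, holds on $V_{t+k}$ modulo $U^t$ for all
large $t$. As $J$ does not depend on $t$, it holds on $M(k)$.

The operator $L(0)$ acts on $M(k)$ by $(w^t)\mapsto((t+k)w^t)$. For any
$\lambda\in\C$ we have $t+k\ne\lambda$ for large $t$, so $L(0)-\lambda$ is
injective on $M$.

Suppose that $M\neq0$. By rationality $M$ contains an irreducible admissible
module $S=\bigoplus_kS(k)$. Let $T$ be the operator on $S$ equal to $L(0)-k$ on
$S(k)$. It commutes with every $u_m$, because $[L(0),u_m]=(\wt u-m-1)u_m$ on $V$
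and hence on $M$. Each $T-\lambda$ is injective, so its image is a nonzero
graded submodule and must be $S$. Thus every nonzero polynomial in $T$ is
invertible, and $S$ is a nonzero vector space over the field $\C(x)$. The
functions $(x-\lambda)^{-1}$ are linearly independent, so $\dim_\C S$ is
uncountable. But $S$ is generated by one vector and $V$ has a countable basis,
so $\dim_\C S$ is countable. This contradiction shows that $M=0$.

If $V_t\not\subset U^t$ for infinitely many $t$, then a sequence with
$w^t\in V_t\setminus U^t$ for those $t$ would be nonzero in $M(0)$. So for all
large $t$ we have $V_t\subset U^t$, that is, $U^{t+1}=U^t$. Since $V$ is the
increasing union of the $U^t$, it equals one of them. \qed

\bigskip

Observe that (a) supplies explicit generators: $\omega$, the vectors occurring
in one relation $f(\omega)=\sum_iu^i\circ v^i$, and the weight spaces at the
integer roots of $f$. The proof of (c) gives no bound on the weights of the
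generators. On the other hand, it uses only that every nonzero admissible
module has an irreducible submodule.

The two corollaries drawn in \cite{DZ} can be recovered in the same way,
without knowing that rationality makes $A(V)$ finite dimensional.

\begin{coro}
Let $W$ be a vertex operator subalgebra of $V$ with the same Virasoro element.
If $W$ satisfies (a), (b) or (c), then $V$ is finitely generated.
\end{coro}

\pf In cases (a) and (b) some nonzero $f$ has $f(\omega)\in O(W)\subset O(V)$,
so $V$ satisfies (a). In case (c), form $M$ from $V$ as above and regard it as
an admissible $W$-module. The operator $L(0)$ is unchanged, so the same
dimension count gives $M=0$. \qed

\begin{coro}
If $V$ satisfies (a), (b) or (c), then its automorphisms form an algebraic
group.
\end{coro}

\pf Dong and Griess \cite{DG} proved this conclusion for every finitely
generated vertex operator algebra, and $V$ is one by Theorem \ref{main}. \qed

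\end{document}
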